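\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Multitype Contact Process on $\Z$:\\ Short Proofs of Extinction and Interface Tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the symmetric, supercritical two-type contact process of finite range on $\Z$, Valesin characterized the initial configurations from which a type dies out almost surely, and proved that the interface between two half-lines of opposite types has tight size. We give shorter proofs of both theorems. They rest on one inequality: the expected distance between the ancestors of two sites exceeds the distance between the sites by at most a constant. We prove it by induction on time, and deduce tightness by counting the intervals that contain both types. No random walk estimate and no rate of coalescence is needed.
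\end{abstract}

\section{Introduction}

Let $p$ be a symmetric probability on $\Z$ with finite range $R=\max\{x:p(x)>0\}$. As usual, its support is understood to generate $\Z$, so that the system below does not split into non-interacting copies. The two-type contact process $(\xi_t)_{t\ge0}$ of Neuhauser \cite{neuhauser} has state space $\{0,1,2\}^\Z$, and the state of a site $x$ changes according to
$$i\to0\ \text{ at rate }1,\qquad 0\to i\ \text{ at rate }\lambda\sum_y p(y-x)\one_{\{\xi(y)=i\}},\qquad i=1,2.$$
State $0$ stands for an empty site, and states $1$ and $2$ for individuals of two competing species. The occupied sites form an ordinary contact process. We fix $\lambda$ above the critical value of that process.

A type \emph{dies out} if it is absent from some time on. The purpose of this paper is to give short proofs of the following two theorems of Valesin \cite{valesin}.

\begin{theorem}\label{extThm}
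Suppose that $\xi_0$ contains a $1$. Then the $1$'s die out almost surely if and only if $\xi_0$ has finitely many $1$'s and has infinitely many $2$'s on each side of the origin.
\end{theorem}

For the second theorem, start from $\xi^H=\one_{(-\infty,0]}+2\cdot\one_{(0,\infty)}$ and put
$$r_t=\sup\{x:\xi_t(x)=1\},\qquad l_t=\inf\{x:\xi_t(x)=2\},\qquad \rho_t=r_t-l_t.$$

\begin{theorem}\label{interThm}
$\displaystyle\lim_{K\to\infty}\ \sup_{t\ge0}\ \P(|\rho_t|>K)=0.$
\end{theorem}

The case $R=1$ of Theorem \ref{extThm} is due to Andjel, Miller and Pardoux \cite{amp}. Interface tightness was first proved for the voter model, by Cox and Durrett \cite{cd}; Sturm and Swart \cite{swart} later found a short proof for that model. Theorem \ref{interThm} is the starting point of the invariance principle in \cite{mv}. Alvarenga and Valesin \cite{av} have recently proved tightness with unequal birth rates when $R=1$, in which case the types cannot mix.

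For general $R$, the only earlier proof that we know is the one in \cite{valesin}. It observes two ancestries along a sequence of joint renewal times and couples them with an independent pair. A study of perturbed random walks then gives a bound of order $t^{-1/2}$ for the tail of the coalescence time. From this bound come estimates on the distance between ancestors and on the density of ancestors of each rank, then tightness of the number of inversions, and finally tightness of $\rho_t$. We also work with ancestors, but replace this chain by two steps.

\begin{itemize}
\item \textbf{Two sites.} The ancestors of two sites at distance $z$ are at expected distance at most $z+C$, at all times (Proposition \ref{pair}). The proof is an induction on time with an explicit Lyapunov function. Coalescence, with no rate, follows from L\'evy's zero--one law.

\item \textbf{An interval.} The ancestors of $[0,K]$ have expected diameter at most $K+o(K)$, uniformly in time (Proposition \ref{interval}). This expectation equals the expected number of intervals of length $K$ that contain both types, if each empty site is given the type of the next occupied one. There are always at least $K$ such intervals, and at least $2K$ when $\rho_t\ge K$. So $\P(\rho_t\ge K)$ is small.
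\end{itemize}

Several ingredients are borrowed. The trials of Section \ref{Anc} are Neuhauser's construction \cite{neuhauser}, related to an idea of Kuczek \cite{kuczek} and extended to pairs in \cite{valesin}. The fact that distant ancestries have almost symmetric relative increments is central in \cite{valesin}; see \cite{bgs} for a related model. Our Lyapunov function is of the kind introduced by Lamperti \cite{lamperti}. The idea of combining a first moment bound for pairs with the sparseness of ancestors comes from \cite{cd}, as does the summation over translates. The comparison that completes the proof of Theorem \ref{extThm} follows \cite{valesin}.

No result on the multitype process is assumed. From the theory of the one-type process we quote the standard estimates \eqref{speed}--\eqref{fkg} and, for Theorem \ref{extThm} only, a weak form \eqref{shape} of the shape theorem.

\section{Ancestors and trials}\label{Anc}

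The letters $c,C$ denote positive constants that depend only on $\lambda$ and $p$ and may change from line to line.

A \emph{Harris construction} $H$ consists of independent Poisson processes on $(0,\infty)$: death marks at each site at rate $1$, and arrows from $x$ to $y$ at rate $\lambda p(y-x)$. By the \emph{marks at} $x$ we mean its death marks and the arrows that leave it. Let $\F_t$ be generated by the marks up to time $t$. A \emph{path} from $(x,s)$ to $(y,t)$ moves upwards in time, may jump along arrows, and avoids death marks; only marks in $(s,t]$ count.

Let $T^{(x,s)}\in(s,\infty]$ be the first time not reached by any path from $(x,s)$. Here and below, a superscript $(x,0)$ is shortened to $x$. Let $M^x_t$ be the largest distance from $x$ attained up to time $t$ by paths from $(x,0)$, and let $\theta=\P(T^0=\infty)>0$. There is $\kappa>0$ such that, for all $t\ge0$, finite $A\subset\Z$ and $x,y\in\Z$,
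\begin{align}
&\P(M^0_t>\kappa t)\le Ce^{-ct},\label{speed}\\
&\P(t<T^0<\infty)\le Ce^{-ct},\label{late}\\
&\P(T^a<\infty\text{ for all }a\in A)\le Ce^{-c\,\#A},\label{many}\\
&\P(T^x=T^y=\infty)\ge\theta^2.\label{fkg}
\end{align}
The first bound is a comparison with a Poisson process and the last is Harris' inequality. The other two are Theorem 2.30 in Part I of \cite{lig99}. They are stated there for nearest neighbours, and follow from the block construction of \cite{bg}, which holds for finite range as well \cite{bgray}. All four are also inputs in \cite{valesin}.

Read upwards, $H$ runs the process: a death mark empties its site, and an arrow from an occupied site to an empty one produces a child of the parent's type. Except in Section \ref{Ext}, we read $H$ \emph{downwards}, with the arrows reversed. By the symmetry of $p$, this gives the same dynamics.

The \emph{population founded at level} $t$ starts with one individual at each point $(a,t)$, labelled $a$. It evolves downwards, and children inherit labels. For $s\le t$, the point $(x,s)$ is occupied exactly when $T^{(x,s)}>t$. Its label is then called its \emph{ancestor} and denoted by $\eta^{(x,s)}_t$. There is a path from $(x,s)$ to $(\eta_t^{(x,s)},t)$, and $\eta^{(x,s)}_t$ is determined by the marks in $(s,t]$ at the sites that paths from $(x,s)$ visit up to time $t$.

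It is convenient to give empty sites an ancestor too. Put
$$N^{(x,s)}_t=\min\{y\ge x:T^{(y,s)}>t\},\qquad X^{(x,s)}_t=\eta_t^{(y,s)}\ \text{ with }y=N^{(x,s)}_t.$$
By \eqref{many}, these are defined for all $t\ge s$. As functions of $t$ they are adapted and right-continuous, and they start from $x$.

\begin{lemma}\label{restart}
Let $r\le s\le t$. If $X^{(x,r)}_s=a$ and $T^{(a,s)}>t$, then
$$N^{(x,r)}_t=N^{(x,r)}_s\qquad\text{and}\qquad X^{(x,r)}_t=\eta^{(a,s)}_t.$$
\end{lemma}

\begin{proof}
Let $y=N^{(x,r)}_s$. In the population founded at level $s$, the occupant of $(y,r)$ descends from $(a,s)$ by a chain of births onto empty sites. The population founded at level $t$ occupies $(a,s)$, and below level $s$ it occupies only points that the first population occupies. So the same chain of births takes place in it, and carries the label $\eta^{(a,s)}_t$ to $(y,r)$. The sites of $[x,y)$ are empty at level $r$ in both populations.
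\end{proof}

\begin{lemma}\label{local}
$(i.)$ For every $z\in\Z$, $\ \delta_z:=\theta\,\P(\eta^0_1=\eta^z_1=0)>0$.\\
$(ii.)$ $\inf_{z\ge1}\P(\eta^0_1=0,\ \eta^z_1=z+R)>0$.
\end{lemma}

\begin{proof}
Let $a_0,\dots,a_n$ be distinct sites with $p(a_{i+1}-a_i)>0$. With positive probability the following happens during $(0,1]$. There is no death mark at $a_n$, and for each $i<n$ the only marks at $a_i$ are an arrow to $a_{i+1}$ followed by a death mark, both in $(i/n,(i+1)/n)$. Read downwards, these marks empty $a_{n-1},\dots,a_0$ in turn and refill each with the label $a_n$. Thus $\eta_1^{a_0}=\eta_1^{a_n}=a_n$. For $(i.)$, take $a_0=z$ and $a_n=0$. For $(ii.)$, take $n=1$, $a_0=z$, $a_1=z+R$, and also forbid death marks at $0$.
\end{proof}

Fix $s\ge0$. A \emph{line} is a process $(U_u)_{u\ge s}$ which is either $X^x$ for a fixed $x$, or $X^{(a,s)}$ for an $\F_s$-measurable $a$. Given two lines $U,U'$, write $Z=U'-U$ and define stopping times
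$$\sigma_0=s+1,\qquad \sigma_{k+1}=T^{(U_{\sigma_k},\sigma_k)}\wedge T^{(U'_{\sigma_k},\sigma_k)},$$
with $\sigma_{k+1}=\infty$ if $\sigma_k=\infty$. We call these the \emph{trials after} $s$: at time $\sigma_k$ we test whether the two current positions both survive forever, and when one of them fails we try again. Let $\tau$ be the last finite $\sigma_k$, and put
$$D=\sup_{s\le u\le\tau}\big(|U_u-U_s|+|U'_u-U'_s|\big).$$

\begin{lemma}\label{tails}
The time $\tau$ exists almost surely. Uniformly in $s$ and in the two lines,
$$\P(\tau>s+m)+\P(D>m)\le Ce^{-cm},\qquad m\ge0.$$
\end{lemma}

\begin{proof}
Given $\F_{\sigma_k}$, on $\{\sigma_k<\infty\}$, the increment $\sigma_{k+1}-\sigma_k$ has the law of $S=T^0\wedge T^z$ for some $z$. By \eqref{fkg} and \eqref{late}, there is $\epsilon>0$, not depending on $z$, such that
$$\E(e^{\epsilon S};\,S<\infty)\le1-\theta^2+2\,\E(e^{\epsilon T^0}-1;\,T^0<\infty)\le1-\theta^2/2.$$
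Hence $\sum_k\E(e^{\epsilon(\sigma_k-\sigma_0)};\,\sigma_k<\infty)\le2/\theta^2$. This bounds both the expected number of trials and the tail of $\tau-s$.

By translation invariance in space and time, the bound on $D$ now follows from
\begin{equation}\label{osc}
\P\Big(\sup_{s\le u\le s+m}|X^0_u-X^0_s|>(4\kappa+1)m\Big)\le Ce^{-cm},\qquad s\ge0,\ m\ge1.
\end{equation}
To prove this, suppose first that $m>s$. By \eqref{many} and \eqref{speed}, outside an event of probability $Ce^{-cm}$, some $x\in[0,m]$ has $T^x=\infty$ and every $x\in[0,m]$ has $M^x_{2m}\le2\kappa m$. Then $X^0_u\in[-2\kappa m,m+2\kappa m]$ for all $u\le2m$.

If $m\le s$, run the trials after $s-m$ for the pair $(X^0,X^0)$. Outside an event of probability $Ce^{-cm}$, the last trial starts by time $s$, and no path from a tested point moves farther than $2\kappa m$ in $2m$ units of time. The second assertion uses \eqref{speed}, the strong Markov property and the bound on the expected number of trials. By Lemma \ref{restart}, $X^0$ then stays within $2\kappa m$ of the last tested site throughout $[s,s+m]$.
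\end{proof}

For $t\ge s+1$, let $\tau_t$ be the largest $\sigma_k\le t$. For $s\le t<s+1$, let $\tau_t=t$. In both cases $|Z_{\tau_t}-Z_s|\le D$. For $h:\Z^2\to[0,\infty)$, put
$$Q_uh(a,b)=\E\big(h(\eta^a_u,\eta^b_u)\mid T^a\wedge T^b>u\big).$$

\begin{lemma}\label{last}
If $t\ge s$ and $(w_u)_{u\ge s}$ is nonnegative, adapted and right-continuous, then
$$\E\big(w_{\tau_t}\,h(U_t,U'_t)\big)=\E\big(w_{\tau_t}\,Q_{t-\tau_t}h(U_{\tau_t},U'_{\tau_t})\big).$$
\end{lemma}

\begin{proof}
Since $Q_0h=h$, we may assume that $t\ge s+1$. On $\{\sigma_k\le t\}$, the event $\{\sigma_{k+1}>t\}$ says that both points tested at time $\sigma_k$ reach level $t$. In that case $U_t$ and $U'_t$ are their ancestors, by Lemma \ref{restart}. So on $\{\sigma_k\le t\}$ the strong Markov property gives
$$\E\big(h(U_t,U'_t)\one_{\{\sigma_{k+1}>t\}}\mid\F_{\sigma_k}\big)=Q_{t-\sigma_k}h(U_{\sigma_k},U'_{\sigma_k})\;\P(\sigma_{k+1}>t\mid\F_{\sigma_k}).$$
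Multiply by $w_{\sigma_k}\one_{\{\sigma_k\le t\}}$, take expectations and sum over $k$.
\end{proof}

\section{Ancestors of pairs and of intervals}

Our basic estimate concerns
$$g_t(z)=\E\big(|\eta^z_t-\eta^0_t|\ \big|\ T^0\wedge T^z>t\big).$$
Note that $g_t$ is even and that $g_t(0)=0$.

\begin{proposition}\label{pair}
For all $z\in\Z$ and $t\ge0$, $\ g_t(z)\le|z|+C$.
\end{proposition}

\begin{proof}
Let $z\ge1$ and $t\ge1$. Run the trials after $0$ for the lines $X^0,X^z$, and put $w_u=\one_{\{T^0\wedge T^z>u\}}$. By Lemma \ref{restart}, $w_{\tau_u}=w_u$. Let $\P_*$ and $\E_*$ denote conditioning on $\{w_t=1\}$, an event of probability at least $\theta^2$. With $W=Z_{\tau_t}-z$, Lemma \ref{last} reads
\begin{equation}\label{rec}
g_t(z)=\E_*\,g_{t-\tau_t}(z+W).
\end{equation}
We claim that, uniformly in $z$ and $t$,
\begin{align}
&\P_*(|W|>m)\le Ce^{-cm},\qquad \P_*(W=-z)\ge\delta_z,\qquad \P_*(W=R)\ge c,\label{step}\\
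&|\E_*W|\le Ce^{-cz}.\label{drift}
\end{align}
The first bound in \eqref{step} holds because $|W|\le D$. For the other two, intersect the events in Lemma \ref{local} with the success of the trial at time $1$.

To prove \eqref{drift}, let $W_u=(Z_{\tau_u}-z)w_u$. Then $|W_u|\le D$, and $W_u$ is constant for $u\ge\tau$. Take
$$u=t\wedge\frac z{4\kappa},\qquad \mathcal E=\{M^0_u\vee M^z_u\le z/4\}.$$
For every $|y|\le z/4$, exchange the marks at $y$ with the marks at $y+z$, translating the arrows. This preserves the law of $H$ and the event $\mathcal E$. On $\mathcal E$ it exchanges, up to translation and up to time $u$, the paths from $(0,0)$ with the paths from $(z,0)$. Therefore it preserves $w_u$. If $w_u=1$, it also preserves $\tau_u$ and exchanges $X^0_v$ with $X^z_v-z$ for all $v\le u$. So it changes the sign of $W_u$ on $\mathcal E$, and $\E(W_u;\mathcal E)=0$. It follows that
$$|\E W_t|\le2\,\E\big(D;\,\tau>z/(4\kappa)\big)+\E(D;\,\mathcal E^c)\le Ce^{-cz},$$
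by Cauchy--Schwarz, Lemma \ref{tails} and \eqref{speed}. Dividing by $\P(w_t=1)$ gives \eqref{drift}.

Now define, with a constant $B>0$ to be chosen,
$$f(x)=|x|+\frac{|x|}{1+|x|},\qquad V(x)=f(x)+B\,\one_{\{x\ne0\}}.$$
The function $f$ is $2$-Lipschitz, and $f''(x)=-2(1+x)^{-3}$ for $x>0$. So the remainder $f(z+y)-f(z)-f'(z)y$ is at most $4|y|$ for every $y$, at most $0$ for $y\ge-z$, and at most $-cz^{-3}$ for $y=R$. By \eqref{step} and \eqref{drift},
$$\E_*f(z+W)-f(z)\le2|\E_*W|+4\,\E_*(|W|;\,W<-z)-cz^{-3}\le Ce^{-cz}-cz^{-3}.$$
Hence there is $z_0$, depending on neither $t$ nor $B$, such that
\begin{equation}\label{super}
\E_*V(z+W)\le V(z)
\end{equation}
for $z\ge z_0$. For $1\le z<z_0$ we have $\E_*V(z+W)-V(z)\le2\,\E_*|W|-B\delta_z$. So \eqref{super} holds for all $z\ge1$ and $t\ge1$ once $B$ is large.

Take also $B\ge2\theta^{-2}\E M^0_1$, so that $g_t\le V$ for $t<1$. For $t\ge1$ we have $t-\tau_t\le t-1$. Thus \eqref{rec}, \eqref{super} and induction on $\lfloor t\rfloor$ give $g_t\le V$ for every $t$.
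\end{proof}

\begin{corollary}\label{cor}
$(i.)$ For all $x,y$ and $t$, $\ \E|X^y_t-X^x_t|\le|y-x|+C$.\\
$(ii.)$ In the setting of Lemma \ref{last}, $\ \E(w_{\tau_t}|Z_t|)\le C\,\E(w_{\tau_t}|Z_{\tau_t}|)$.\\
$(iii.)$ The time $J=\sup\{t:X^0_t\ne X^1_t\}$ is almost surely finite.
\end{corollary}

\begin{proof}
Lemma \ref{last} gives $\E(w_{\tau_t}|Z_t|)=\E\big(w_{\tau_t}\,g_{t-\tau_t}(Z_{\tau_t})\big)$. For $(i.)$, take $s=0$ and $w\equiv1$, and use $|Z_{\tau_t}|\le|y-x|+D$. For $(ii.)$, note that $g_u(z)\le C|z|$, because $g_u(0)=0$.

For $(iii.)$, let $Z=X^1-X^0$, and suppose that $X^0_n=a$ and $X^1_n=b$. If $\eta^{(a,n)}_{n+1}=\eta^{(b,n)}_{n+1}=a$ and $T^{(a,n+1)}=\infty$, then $J\le n+1$ by Lemma \ref{restart}. So $\P(J<\infty\mid\F_n)\ge\delta_{Z_n}$. By $(i.)$ and Fatou's lemma, $\liminf_n|Z_n|<\infty$ almost surely. Hence, almost surely, these conditional probabilities do not tend to $0$. By L\'evy's zero--one law they tend to $\one_{\{J<\infty\}}$.
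\end{proof}

Next we consider
$$d_t(K)=\E\,\diam\{X^x_t:0\le x\le K\}.$$
Summing Corollary \ref{cor}$(i.)$ over neighbouring sites gives $d_t(K)\le K+CK$. We improve this by first letting most neighbours coalesce.

\begin{proposition}\label{interval}
$\displaystyle\limsup_{K\to\infty}\ \sup_{t\ge0}\ d_t(K)/K\le1.$
\end{proposition}

\begin{proof}
Fix $s>0$ and let $\epsilon_s=\P(J\ge s)$. The variables $S^x=\sup_{u\le s}|X^x_u-x|$ are identically distributed, and square integrable by \eqref{osc}. Since $\max_xS^x\le(\sum_x(S^x)^2)^{1/2}$, there is a constant $C_s$ such that
\begin{equation}\label{early}
d_t(K)\le K+2\,\E\max_{0\le x\le K}S^x\le K+C_s\sqrt K,\qquad t\le s.
\end{equation}

Now let $t>s$. Restart each line from its position at time $s$, and record the error:
$$Y^x_t=X_t^{(X^x_s,\,s)},\qquad \Delta^x=X^x_t-Y^x_t.$$
With $x$ ranging over $[0,K]$, we have
\begin{equation}\label{split}
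\diam\{X^x_t\}\le\diam\{Y^x_t\}+\sum_{x=0}^{K-1}|\Delta^{x+1}-\Delta^x|.
\end{equation}

Let $a_0<\dots<a_n$ be the distinct values among $X^0_s,\dots,X^K_s$. Then $n$ is at most the number of $x\in[0,K)$ with $X^x_s\ne X^{x+1}_s$, so $\E n\le K\epsilon_s$. Condition on $\F_s$ and apply Corollary \ref{cor}$(i.)$ to each pair $a_i,a_{i+1}$. This gives
\begin{equation}\label{main}
\E\,\diam\{Y^x_t\}\le\E\sum_{i=0}^{n-1}(a_{i+1}-a_i+C)\le d_s(K)+CK\epsilon_s.
\end{equation}

For the sum in \eqref{split}, let $G=\{X^0_s=X^1_s\}\in\F_s$. On $G$ we have $Y^0=Y^1$, so
$$|\Delta^1-\Delta^0|\le\one_G\,|X^1_t-X^0_t|+\one_{G^c}\,|X^0_t-Y^0_t|+\one_{G^c}\,|X^1_t-Y^1_t|.$$
Each of the three terms has the form $\one_A|Z_t|$, where $A\in\F_s$ and $Z$ is the difference of two lines. In each case $Z_s=0$ on $A$, and on $\{J<s\}$ we have $\one_AZ_u=0$ for all $u\ge s$. Run the trials after $s$ for these two lines. Corollary \ref{cor}$(ii.)$ with $w\equiv\one_A$, Cauchy--Schwarz and Lemma \ref{tails} give
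$$\E(|Z_t|;\,A)\le C\,\E(|Z_{\tau_t}|;\,A)\le C\,\E(D;\,J\ge s)\le C\sqrt{\epsilon_s}.$$
By translation invariance, every term of the sum in \eqref{split} therefore has expectation at most $C\sqrt{\epsilon_s}$. Together with \eqref{early} and \eqref{main}, this shows that
$$\sup_{t\ge0}d_t(K)\le K+C_s\sqrt K+CK\sqrt{\epsilon_s},$$
where $C$ does not depend on $s$. Divide by $K$, let $K\to\infty$, and then let $s\to\infty$. By Corollary \ref{cor}$(iii.)$, $\epsilon_s\to0$.
\end{proof}

\section{Extinction and survival}\label{Ext}

This section proves Theorem \ref{extThm} and is not needed for Theorem \ref{interThm}. All two-type processes in it are built by reading one Harris construction upwards; ancestors serve only to compute probabilities at fixed times. Let $\zeta^A_t$ be the set of sites reached at time $t$ by paths from $A\times\{0\}$. It is the occupied set at time $t$ if $A$ is the occupied set at time $0$. Death marks and arrows preserve the sitewise order of configurations given by $2<0<1$, a fact that we call \emph{monotonicity}.

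We begin with two lemmas on initial configurations without empty sites. The first uses a density bound familiar from coalescing random walks; see \cite{nrs}.

\begin{lemma}\label{full}
If $\xi_0$ has no empty site and finitely many $1$'s, then the $1$'s die out almost surely.
\end{lemma}

\begin{proof}
The probability that a given initial individual has descendants at time $t$ equals $\P(X^x_t=0\text{ for some }x)$. The set of such $x$ has expected size $1$, so it has a largest element when it is not empty. The probability is therefore at most
$$\sum_x\P(X^x_t=0\ne X^{x+1}_t)=\sum_x\P(X^0_t=-x\ne X^1_t)=\P(X^0_t\ne X^1_t),$$
which tends to $0$ by Corollary \ref{cor}$(iii.)$.
\end{proof}

\begin{lemma}\label{slow}
If $\xi_0=\xi^H$ and $\beta>0$, then $\P(r_t\ge L+\beta t\text{ for some }t)\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
For $\alpha>0$, let $\phi_t=\E(e^{-\alpha\eta^0_t}\mid T^0>t)$. Lemma \ref{last}, with $s=0$, $U=U'=X^0$ and $w_u=\one_{\{T^0>u\}}$, gives
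$$\phi_t=\E\big(e^{-\alpha W}\phi_{t-\tau_t}\mid T^0>t\big),\qquad W=\eta^0_{\tau_t}.$$
Given $T^0>t$, the law of $W$ is symmetric by reflection, and $|W|\le D$. So $\E(e^{-\alpha W}\mid T^0>t)\le e^{C\alpha^2}$ for all small $\alpha$, uniformly in $t$. Induction on $\lfloor t\rfloor$ yields $\phi_t\le e^{C\alpha^2(t+1)}$. Hence
$$\P(r_n\ge m)\le\sum_{x\ge m}\P(T^0>n,\ \eta^0_n\le-x)\le\frac{e^{C\alpha^2(n+1)-\alpha m}}{1-e^{-\alpha}}.$$
An individual present at a stopping time in $[n-1,n]$ is still alive at time $n$ with probability at least $1/e$. So the probability in the statement is at most $e\sum_{n\ge1}\P\big(r_n\ge L+\beta(n-1)\big)$. If $C\alpha<\beta$, this is at most a constant times $e^{-\alpha L}$.
\end{proof}

To allow empty sites, we use the following part of the shape theorem for the one-type process. There is $\beta>0$, fixed from now on, such that
\begin{equation}\label{shape}
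\P\big(\zeta^{\{0\}}_t\text{ and }\zeta^\Z_t\text{ agree on }[-3\beta t,3\beta t]\text{ for all large }t\big)>0.
\end{equation}
For finite range, see Lemma 2.6(i) and Proposition 2.7(i) in \cite{ampv}.

Given positive integers $L$ and $K$, call a site $b$ \emph{good} if the following hold for all $t\ge0$:
\begin{itemize}
\item[(a)] when all sites are initially occupied, the descendants of $(-\infty,b]$ at time $t$ lie in $(-\infty,b+L+\beta t]$, and those of $[b,\infty)$ lie in $[b-L-\beta t,\infty)$;
\item[(b)] $\zeta^{[b-K,b+K]}_t$ and $\zeta^\Z_t$ agree on $\{x:|x-b|\le L+R+2\beta t\}$.
\end{itemize}

\begin{lemma}\label{good}
For every $\epsilon>0$ there are $L,K$ such that $\P(0\text{ is good})>1-\epsilon$.
\end{lemma}

\begin{proof}
By Lemma \ref{slow} and reflection, choose $L$ so that (a) has probability above $1-\epsilon/2$. By ergodicity under spatial shifts, almost surely the event in \eqref{shape}, translated by $y$, occurs for some $y$. Then there is $t_0$ such that (b) holds for $t\ge t_0$ whenever $K\ge|y|$. By \eqref{speed}, only finitely many initial sites are joined by paths to the part of the region in (b) with $t\le t_0$. So, almost surely, (b) holds at all times once $K$ is large enough.
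\end{proof}

\begin{proof}[Proof of Theorem \ref{extThm}]
Fix $\epsilon\in(0,1)$ and take $L,K$ from Lemma \ref{good}. Let $-\infty\le a\le b<\infty$ and $I=[a-K,b+K]$. Consider two processes that start with $1$'s on $[a,b]$ and $2$'s on $I\setminus[a,b]$. In the first, $\xi^{a,b}$, the sites outside $I$ are initially empty. In the second, $\bar\xi^{a,b}$, they hold $2$'s. We claim that
\begin{equation}\label{same}
\text{if $a$ and $b$ are good, then $\xi^{a,b}$ and $\bar\xi^{a,b}$ have the same $1$'s at all times,}
\end{equation}
where $-\infty$ counts as good.

Indeed, by (a), the $1$'s of $\bar\xi^{a,b}_t$ lie within $L+\beta t$ of $[a,b]$. Moreover,
\begin{equation}\label{agree}
\zeta^I_t\text{ and }\zeta^\Z_t\text{ agree within distance }L+R+2\beta t\text{ of }[a,b].
\end{equation}
Outside $[a,b]$ this follows directly from (b). A path that enters $[a,b]$ from outside $I$ passes within distance $R$ of $a$ or $b$, and by (b) it is joined there by a path from $I$. This proves \eqref{agree}. Now take any $1$ of $\xi^{a,b}$ and follow its chain of births from time $0$. Inductively, each parent is also a $1$ of $\bar\xi^{a,b}$. The target site is empty in $\xi^{a,b}$, hence in $\bar\xi^{a,b}$ by \eqref{agree}, so the birth takes place in both processes. The reverse inclusion is monotonicity, and \eqref{same} is proved.

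\emph{Extinction.} Suppose that $\xi_0$ has finitely many $1$'s and infinitely many $2$'s on each side. By prescribing the marks near an initial $2$, we can make it fill $K$ consecutive sites at time $1$. These events have probability bounded below, and are independent for distant individuals. So, almost surely, the $1$'s of $\xi_1$ lie between two blocks of $K$ consecutive $2$'s. In our order, this means that $\xi_1\le\xi^{a,b}_0$ for some finite $a,b$. By the Markov property, monotonicity, \eqref{same} and Lemma \ref{full}, the $1$'s die out with probability at least $1-2\epsilon$. As $\epsilon$ is arbitrary, they die out almost surely.

\emph{Survival.} If there are infinitely many $1$'s, then at every time some of them have met no death mark. In the remaining case, one side of the origin has finitely many occupied sites. After reflecting and exchanging the names of the types, we must show the following: if $\xi_0$ has a $2$ at some site $x$ and finitely many individuals in $(x,\infty)$, then the $2$'s survive with positive probability.

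With positive probability, during $(0,1]$ no arrow enters $[x,\infty)$ from the left, the individuals in $(x,\infty)$ die childless, and the descendants of $x$ fill $K$ consecutive sites to its right. Then $\xi_1\le\xi_0^{-\infty,b}$ for some $b$, so it suffices to consider $\xi^{-\infty,0}$. If $0$ is good, then by (a), \eqref{same} and \eqref{agree}, every site of $\zeta^\Z_t\cap(L+\beta t,L+2\beta t]$ holds a $2$ in $\xi^{-\infty,0}_t$. By time reversal and \eqref{many}, this set is nonempty with probability tending to $1$. So the $2$'s of $\xi^{-\infty,0}$ survive with probability at least $1-\epsilon$.
\end{proof}

\section{Interface tightness}

\begin{proof}[Proof of Theorem \ref{interThm}]
Fix $t$. Realize $\xi_t$ as the state at level $0$ of the population founded at level $t$, with the founder at $a$ given type $\xi^H(a)$. Colour a site $x$ with $1$ if $X^x_t\le0$, and with $2$ otherwise. Thus the colour of $x$ is the type of the first occupied site in $[x,\infty)$. The expected number of sites $x$ whose colour differs from $\xi^H(x)$ is $\E|X^0_t|<\infty$. So there is a first site $l$ of colour $2$, and $l\le l_t$. There is also a last site of colour $1$; it must be occupied, so it is $r_t$.

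Call an interval $[x,x+K]$ \emph{mixed} if it contains both colours. By translation invariance, the expected number of mixed intervals is
$$\sum_{x}\P\Big(\min_{0\le y\le K}X^y_t\le-x<\max_{0\le y\le K}X^y_t\Big)=d_t(K).$$
The $K$ intervals containing $\{l-1,l\}$ are mixed, and so are the $K$ intervals containing $\{r_t,r_t+1\}$. If $\rho_t\ge K$, no interval is of both kinds. Therefore
$$\P(\rho_t\ge K)\le\frac{d_t(K)}K-1.$$
By Proposition \ref{interval}, $\sup_t\P(\rho_t\ge K)\to0$ as $K\to\infty$.

If $\rho_t<-K$, then the colour changes between $r_t$ and $r_t+1$, and the sites $r_t+1,\dots,r_t+K$ are empty. Hence
$$\P(\rho_t<-K)\le\sum_x\P\big(X^x_t\le0<X^{x+1}_t,\ N^{x+1}_t>x+K\big)\le\E\big(|X^1_t-X^0_t|;\,N^1_t>K\big).$$
Apply Corollary \ref{cor}$(ii.)$ to the lines $X^0,X^1$, with $s=0$ and $w_u=\one_{\{N^1_u>K\}}$. By Lemma \ref{restart}, $w_{\tau_t}=w_t$. Using Cauchy--Schwarz, Lemma \ref{tails} and \eqref{many}, we obtain
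$$\P(\rho_t<-K)\le C\,\E\big(1+D;\,N^1_t>K\big)\le Ce^{-cK},$$
uniformly in $t$.
\end{proof}

\end{document}
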